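\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Prediction in functional linear regression with functional outputs:
sharp asymptotics at every truncation level}
\author{Claude}
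\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the model $Y=SX+\varepsilon$ in a Hilbert space and the predictor built on $k$ empirical principal components of $n$ inputs. Crambes and Mas expanded its mean square error as $\sigma_\varepsilon^2k/n$ plus a truncation bias when $(k\log k)^2=o(n)$. We bound the remainders of this expansion as long as the effective dimension is at most a small multiple of $n$, assuming four moments of the independent scores. The bounds have the optimal order, and we identify the second-order term of the variance. For eigenvalues that decay regularly with index $\alpha\geq1$, we obtain the exact asymptotic risk along every sequence $k\to\infty$ with $k\leq n$. The term $\sigma_\varepsilon^2k/n$ is correct on this whole range if and only if $\alpha=2$, as for Brownian motion. All results concern the unconditional risk of the unmodified estimator. We also characterize the spectra for which this risk can be controlled without an anti-concentration assumption.
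\end{abstract}

\section{Introduction}

\subsection{The model}

Predicting one curve from another is a basic task in functional data analysis, and the linear model is the usual starting point. Let $H$ be a real separable Hilbert space of infinite dimension, for instance $L^2([0,1])$. We observe $n$ independent copies $(X_i,Y_i)$ of a centered pair satisfying
\[
Y=SX+\varepsilon,\qquad \EE(\varepsilon\mid X)=0,\qquad
\EE(\|\varepsilon\|^2\mid X)=\sigma_\varepsilon^2\in(0,\infty),
\]
where $S$ is an unknown linear operator. The goal is to predict $SX_{n+1}$ at a new independent input. Scalar outputs are a special case.

We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms, and $f\otimes g=\langle g,\cdot\rangle f$. The covariance $\Gamma=\EE(X\otimes X)$ is assumed injective. Its eigenvalues are $\lambda_1\geq\lambda_2\geq\dots>0$, its eigenvectors are $e_1,e_2,\dots$, and $r_j=\sum_{l>j}\lambda_l$, so that $r_0=\tr\Gamma<\infty$.

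\subsection{Estimation}

Let $\Gamma_n=n^{-1}\sum_iX_i\otimes X_i$ have ordered eigenelements $(\hl_j,\widehat e_j)$, and let $\Delta_n=n^{-1}\sum_iY_i\otimes X_i$. For $1\leq k\leq n$ the principal component estimator is
\[
\widehat S_n=\Delta_n\Gamma_n^\dag,\qquad
\Gamma_n^\dag=\sum_{j\leq k}\hl_j^{-1}\,\widehat e_j\otimes\widehat e_j .
\]
Lemma \ref{Lsmall} below shows that $\hl_n>0$ almost surely. Let $\Pi$ and $\widehat\Pi$ project on the first $k$ eigenvectors of $\Gamma$ and $\Gamma_n$, and set $Q=I-\Pi$, $\hQ=I-\widehat\Pi$. Conditioning on the inputs gives
\[
\mathcal R_n(k):=\EE\|\widehat S_nX_{n+1}-SX_{n+1}\|^2
=\EE\|S\hQ\Gamma^{1/2}\|_2^2+\frac{\sigma_\varepsilon^2}{n}\,\EE\tr(\Gamma\Gamma_n^\dag).
\]
With $b_k=\sum_{j>k}\lambda_j\|Se_j\|^2$ this becomes
\begin{equation}\label{mse}
\mathcal R_n(k)=\sigma_\varepsilon^2\frac kn+b_k+A_n+B_n,
\end{equation}
where
\[
A_n=\EE\|S\hQ\Gamma^{1/2}\|_2^2-b_k,\qquad
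B_n=\frac{\sigma_\varepsilon^2}{n}\big(\EE\tr(\Gamma\Gamma_n^\dag)-k\big).
\]

The main theorem of Crambes and Mas (2009) states that $A_n=O(k^2\lambda_k/n)$ and $B_n=O(k^2\log k/n^2)$. It assumes $(k\log k)^2=o(n)$, convex eigenvalues, and independent scores with Bernstein moment bounds. We determine the true size of the remainders, how far in $k$ the expansion extends, and what replaces it afterwards.

\subsection{Assumptions}\label{assumptions}

\textbf{Assumption on $S$.} The operator $S$ is Hilbert--Schmidt.

\medskip\noindent
\textbf{Moment assumption on $X$.} In the expansion $X=\sum_j\sqrt{\lambda_j}\xi_je_j$, the centered unit-variance scores $\xi_j$ are independent, and
\begin{equation}\label{mom}
\sup_j\EE\xi_j^4\leq K .
\end{equation}

\noindent
\textbf{Non-degeneracy.} For some $\gamma>0$, at least one of the following holds:
\begin{itemize}
\item[(a)] $r_j\geq r_0e^{-\gamma j}$ for every $j$;
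\item[(b)] every $\xi_j$ has a density bounded by $\gamma$.
\end{itemize}
Case (a) covers polynomial and exponential decay and allows discrete scores. Case (b) covers all Gaussian inputs. Proposition \ref{Popt} shows that such an assumption is needed.

\medskip\noindent
\textbf{The spectrum of $\Gamma$.} Our first theorem involves the spectrum through two numbers. Let $N(s)=\sum_j\lambda_j/(\lambda_j+s)$, $\mu_k=(\lambda_k+\lambda_{k+1})/2$ and $g_j=\lambda_j/|\lambda_j-\mu_k|$. Put
\[
N_k=N(\mu_k),\qquad d_k=\sup_{x>0}\;x\,\#\{j:g_j\geq x\}.
\]
Here $N_k$ is the effective dimension, and $d_k$ is a weak-$\ell^1$ version of the relative rank of Jirak and Wahl (2023). It is finite when $\lambda_k>\lambda_{k+1}$. We always have
\[
k/2\leq N_k\leq k+2r_k/\lambda_k,\qquad d_k\geq k .
\]
Some statements use the further condition
\begin{equation}\label{mono}
j\mapsto j\lambda_j\ \text{is non-increasing for } j\geq j_0 .
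\end{equation}
For $k\geq2j_0$ it gives $g_j\leq4(k+1)/(k+1-j)$ if $j\leq k$, and $g_j\leq2k/(j-k)$ if $j>k$. Hence $d_k\leq10k$.

The proofs of Crambes and Mas rely on (\ref{mono}) and on $r_k=O(k\lambda_k)$; see their first lemma. All their examples satisfy (\ref{mono}). The bound on $r_k$ fails for $\lambda_j=j^{-1}(\log j)^{-1-a}$, which is why we keep $N_k$ explicit.

\section{Asymptotic results}

Unless stated otherwise, the assumptions on $S$, on the moments and on non-degeneracy are in force. Condition (\ref{mono}) is assumed only where it is mentioned.

\subsection{Mean square prediction error and optimality}

\begin{theorem}\label{T1}
There are constants $c,C>0$, depending only on $K$ and $\gamma$, such that whenever $N_k\leq cn$ the remainders in (\ref{mse}) satisfy
\[
|A_n|\leq C\|S\|_2^2\,\lambda_k\min\Big\{1,\frac{d_k^2+d_k^{1/2}N_k}{n}\Big\},
\qquad
|B_n|\leq C\sigma_\varepsilon^2\,\frac{d_kN_k}{n^2}.
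\]
\end{theorem}

Since $\lambda_kN_k\leq k\lambda_k+2r_k\to0$, the next statement follows at once.

\begin{corollary}\label{C1}
Assume (\ref{mono}). If $k\to\infty$ and $k+r_k/\lambda_k=o(n)$, then
\[
\mathcal R_n(k)=\sigma_\varepsilon^2k/n+b_k+o(k/n),
\]
uniformly over Hilbert--Schmidt balls. If $r_j=O(j\lambda_j)$, then for $2j_0\leq k\leq c'n$,
\begin{equation}\label{clean}
|A_n|\leq C'\|S\|_2^2\,\lambda_k\min\{1,k^2/n\},\qquad |B_n|\leq C'\sigma_\varepsilon^2k^2/n^2,
\end{equation}
where $c',C'$ do not depend on $k$, $n$ or $S$.
\end{corollary}

For polynomial or exponential decay, the range thus grows from $k=o(\sqrt n/\log n)$ to $k=o(n)$, and the logarithm disappears from $B_n$. The order $k^2/n^2$ is the true one, and its coefficient can be computed.

\begin{theorem}\label{T2}
If $k\to\infty$, $k=o(n)$ and $d_k+N_k=O(k)$, then
\[
B_n=\frac{\sigma_\varepsilon^2}{n^2}\Big(k^2-2\sum_{j\leq k<l}\frac{\lambda_l}{\lambda_j-\lambda_l}+o(k^2)\Big).
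\]
\end{theorem}

The term $k^2$ is the usual inflation of the least squares variance under random design. The negative term comes from estimating the principal subspace. For $\lambda_j=e^{-aj}$ the double sum is bounded, so $B_n\sim\sigma_\varepsilon^2k^2/n^2$.

The next proposition shows that the bound on $A_n$ and the assumptions are sharp as well.

\begin{proposition}\label{Popt}
\begin{itemize}
\item[(i)] Let $\lambda_j=j^{-\alpha}$ with $\alpha>1$. There is $c_\alpha>0$ such that, for every $k$ and $S=e_k\otimes e_k$, we have $\liminf_nnA_n\geq c_\alpha k^2\lambda_k$.
\item[(ii)] Drop (\ref{mom}), and take $k=1$, $S=e_1\otimes e_1$. Then $A_n=O(1/n)$ implies $\PP(|\xi_2|>x)=O(x^{-4})$. So Theorem \ref{T1} fails under any moment assumption of order less than four.
\item[(iii)] Suppose that (a) fails for every $\gamma$. Then there are i.i.d.\ symmetric scores, bounded by $2$, for which $\mathcal R_n(k)=+\infty$ for all $1\leq k\leq n$ and all $S$.
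\end{itemize}
\end{proposition}

By (iii), condition (a) describes exactly the spectra for which the expansion holds for all independent scores satisfying (\ref{mom}). The example $\lambda_j=e^{-j^2}$ meets the assumptions of Crambes and Mas (2009), so the theorem stated there also needs a non-degeneracy hypothesis.

\subsection{The whole range of truncation levels}

Recall that $(\lambda_j)$ is regularly varying with index $-\alpha$ if $\lambda_{\lfloor xj\rfloor}/\lambda_j\to x^{-\alpha}$ for every $x>0$. All summable sequences of the form $j^{-\alpha}(\log j)^{\beta}$ have this property and satisfy (\ref{mono}).

\begin{definition}
For $\alpha>1$, the function $V_\alpha$ on $[0,1]$ is given parametrically, for $0<\varphi<\pi/\alpha$, by
\begin{align*}
\kappa(\varphi)&=1-\frac{\alpha\varphi}{\pi}
+\frac{(\alpha-1)\sin\varphi\,\sin(\alpha\varphi)}{\pi\sin((\alpha-1)\varphi)},\\
V_\alpha(\kappa(\varphi))&=(\alpha-1)\Big(1-\frac{\alpha\varphi}{\pi}\Big)
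+\frac{\sin(\alpha\varphi)\,\sin((\alpha-1)\varphi)}{\pi\sin\varphi},
\end{align*}
and by continuity at the endpoints: $V_\alpha(0)=0$ and $V_\alpha(1)=\alpha-1$.
\end{definition}

We show below that $\kappa(\varphi)$ decreases strictly from $1$ to $0$, and that
\begin{equation}\label{Vprime}
V_\alpha'(\kappa(\varphi))=\frac{\sin^2((\alpha-1)\varphi)}{\sin^2\varphi},\qquad
V_\alpha(\kappa)=\kappa+\frac\pi\alpha\cot\Big(\frac\pi\alpha\Big)\kappa^2+O(\kappa^3).
\end{equation}

\begin{theorem}\label{T3}
Assume (\ref{mono}), and let $(\lambda_j)$ be regularly varying with index $-\alpha$. Let $k=k_n$ be any sequence with $k\to\infty$ and $k\leq n$.
\begin{itemize}
\item[(i)] If $\alpha>1$, then
\[
\mathcal R_n(k)=\sigma_\varepsilon^2V_\alpha\Big(\frac kn\Big)+b_k
+O\Big(\lambda_k\min\Big\{1,\frac{k^2}n\Big\}\Big)+o\Big(\frac{k^2}{n^2}\Big).
\]
Both remainders are $o(k/n)$.
\item[(ii)] If $\alpha=1$ and $h_n=\#\{j:\lambda_j\geq r_n/n\}$, then
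\[
\mathcal R_n(k)=\frac{\sigma_\varepsilon^2}{n}\,\frac{k\,h_n}{k+h_n}\,(1+o(1))+b_k .
\]
\end{itemize}
Both statements are uniform over Hilbert--Schmidt balls.
\end{theorem}

By (\ref{Vprime}), $V_\alpha(\kappa)-\kappa$ has the sign of $\alpha-2$ for every $\kappa\in(0,1]$. So for $\alpha>1$, $\alpha\neq2$, the formula $\mathcal R_n(k)=\sigma_\varepsilon^2k/n+b_k+o(k/n)$ holds if and only if $k=o(n)$. For $\alpha=2$, which includes Brownian motion and the Brownian bridge, it holds up to $k=n$. For $\alpha=1$ it holds if and only if $k=o(h_n)$. In the example $\lambda_j=j^{-1}(\log j)^{-1-a}$ we have $h_n\sim an/\log n$.

\subsection{Comparison with existing results - Conclusion}

Several later works reach large values of $k$, with scalar outputs and sub-Gaussian inputs. Wahl (2018) and Hucker and Wahl (2023) bound the prediction error up to a constant factor. Kim, Fu, Bartlett, Lee and Wu (2026) refine these results, with upper bounds in probability and Gaussian lower bounds in expectation, again up to constants. Theorems \ref{T1} and \ref{T2} keep the exact leading constant and determine the next term, in expectation and under four moments.

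Exact formulas have come from random matrix theory. Green and Romanov (2024) find the almost sure limit of the conditional risk when $k$, $n$ and the dimension are proportional and the spectrum has a compactly supported limit law. This does not include a fixed trace-class covariance. In Hilbert spaces, Cheng and Montanari (2024) treat ridge and ridgeless regression. Cheng (2026) treats the Gram spectrum and analytic spectral filters, for which Velikanov, Panov and Yarotsky (2024) had derived related formulas. The theorems of Cheng and Montanari and of Cheng assume sub-Gaussian or convex concentration, and the cut-off studied here is not an analytic filter. The limiting values at $k=n$ in Theorem \ref{T3} are those already known for the conditional risk of interpolation; see Mallinar et al.\ (2022) and Cheng and Montanari (2024). The role of $r_n/n$ as an implicit ridge parameter goes back to Bartlett, Long, Lugosi and Tsigler (2020).

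For ordinary least squares, Mourtada (2022) controls the expected risk under a small-ball condition. Under (a) no such condition is needed here, because the infinitely many independent scores supply the anti-concentration.

Our proofs borrow three ideas. The variance is handled through the variational property of PCA, in the spirit of Rei\ss\ and Wahl (2020). The bias uses a martingale interpolation of resolvents of the kind introduced by Cheng and Montanari (2024), run here on a contour that passes between two consecutive eigenvalues. Theorem \ref{T3} uses the Stieltjes transform method (Silverstein and Bai, 1995; Ledoit and P\'ech\'e, 2011), with Biane's parametrization of free stable laws (Bercovici and Pata, 1999).

Three questions are left open. We keep the independence of the scores assumed by Crambes and Mas. Theorem \ref{T1} says nothing about $B_n$ when $\lambda_k=\lambda_{k+1}$. Beyond $N_k\leq cn$ we treat only the spectra of Theorem \ref{T3}.

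\section{Mathematical derivations}

We write $d=d_k$, $N=N_k$, $\mu=\mu_k$ and $Z_{jl}=\langle Ze_l,e_j\rangle$. The scores of $X_i$ are $\xi_{ij}$. The constants $c,C$ may change from line to line. Up to the end of the proof of Theorem \ref{T1} they depend only on $K$ and $\gamma$.

\subsection{Preliminary material}

We treat $\xi=(\xi_j)$ as a formal column vector with $X=\Gamma^{1/2}\xi$, so that $\xi^\top\Gamma^{1/2}v$ means $\langle X,v\rangle$. This notation is extended bilinearly to complex vectors. By (\ref{mom}),
\begin{equation}\label{quad}
\EE|\xi^\top Z\xi-\tr Z|^2\leq C\|Z\|_2^2,\qquad
\EE\big(\|Z\xi\|^2|\xi^\top v|^2\big)\leq C\|Z\|_2^2\|v\|^2 .
\end{equation}
The first bound follows by expanding the square. The second follows from the first by Cauchy--Schwarz. Both also hold for the columns $(\xi_{ij})_{i\leq n}$.

The first lemma is a standard lower tail estimate; compare Koltchinskii and Mendelson (2015) and Oliveira (2016).

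\begin{lemma}\label{Llow}
Let $y_1,\dots,y_m$ be independent random vectors in a Hilbert space, with $\EE\langle y_i,u\rangle^4\leq K'$ for all unit vectors $u$. There is $c_0=c_0(K')>0$ such that, if $\max_i\EE\|y_i\|^2\leq c_0m$, then
\[
\PP\Big(\frac1m\sum_i(y_i\otimes y_i-\EE\, y_i\otimes y_i)\geq-\frac14I\Big)\geq1-e^{-c_0m}.
\]
\end{lemma}

\begin{pf}
Let $f(x)=\min(x^2,M^2)$ with $M^2=12K'$. Then $f(x)\leq x^2$ and $\EE\langle y_i,u\rangle^2-\EE f(\langle y_i,u\rangle)\leq1/12$. By symmetrization and contraction, the variable
\[
\sup_{\|u\|=1}\frac1m\sum_i\big(\EE f(\langle y_i,u\rangle)-f(\langle y_i,u\rangle)\big)
\]
has mean at most $4M\sqrt{c_0}$, which is below $1/12$ for small $c_0$. By the bounded differences inequality, it exceeds its mean by $1/12$ with probability at most $\exp(-m/(72M^4))$.
\end{pf}

Define $\cE(s)=\{\Gamma_n+s\geq\frac34(\Gamma+s)\}$ and $\cE=\cE(\mu)$. Applying the lemma to $(\Gamma+s)^{-1/2}X_i$ gives $\PP(\cE(s)^c)\leq e^{-c_0n}$ whenever $N(s)\leq c_0n$. On $\cE(s)$,
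\begin{equation}\label{onE}
\|\hQ\Gamma\hQ\|\leq\tfrac43(\hl_{k+1}+s),\qquad
\Gamma_n^\dag\leq\tfrac43(1+s/\hl_k)(\Gamma+s)^{-1}.
\end{equation}
On $\cE$ we also have $\hl_k\geq\mu/2$. The next two lemmas control the complement of $\cE$.

\begin{lemma}\label{Lsmall}
Assume only independence and (\ref{mom}). There is an integer $L=L(K)$ such that, for all $1\leq k\leq n$ and all integers $m\geq1$,
\[
\PP\big(\hl_k<r_{mLk}/(4n)\big)\leq e^{-mn}.
\]
\end{lemma}

\begin{pf}
Fix a set $\mathcal I$ of $k$ observations and put $y_j=(\xi_{ij})_{i\in\mathcal I}$. The matrix $n^{-1}\sum_j\lambda_jy_jy_j^\top$ is a principal submatrix of the Gram matrix $(\langle X_i,X_{i'}\rangle/n)$. By interlacing, its least eigenvalue is at most $\hl_k$.

Cut the indices $j$ into consecutive blocks of length $Lk$. Call a block good if $\sum y_jy_j^\top\geq(Lk/2)I$, the sum being over the block. By Lemma \ref{Llow}, for large $L$ the blocks are independently bad with probability at most $p=e^{-c_0Lk}$, and $2\sqrt p\leq e^{-2k}/2$.

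Let $s_b$ count the good blocks among the first $b$. Outside an event of probability $\sum_{b\geq m}(2\sqrt p)^b\leq e^{-2km}$, we have $s_b\geq b/2$ for all $b\geq m$. Summation by parts then gives
\[
\sum_{b\text{ good}}\lambda_{bLk}=\sum_{b\geq1}(\lambda_{bLk}-\lambda_{(b+1)Lk})s_b
\geq\frac12\sum_{b\geq m}\lambda_{bLk}\geq\frac{r_{mLk}}{2Lk},
\]
so that $\hl_k\geq r_{mLk}/(4n)$. Finally, there are at least $n/(2k)$ disjoint sets $\mathcal I$, and their exceptional events are independent.
\end{pf}

\begin{lemma}\label{Lbad}
Let $Z=\tr(\Gamma\Gamma_n^\dag)+\|\hQ\Gamma\hQ\|/\mu$. If $N\leq cn$, then $\EE(Z\one_{\cE^c})\leq Ce^{-cn}$.
\end{lemma}

\begin{pf}
Since $k\leq2N\leq2cn$, by Cauchy--Schwarz it suffices to prove $\EE Z^2\leq Cn^Ce^{Ck}$ and then to take $c$ small.

In case (a), $Z\leq r_0/\hl_k+r_0/\mu$. From $N\geq r_k/(2\mu)$ we get $r_0/\mu\leq2Ne^{\gamma k}$. Lemma \ref{Lsmall} gives
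\[
\EE(r_0/\hl_k)^2\leq16n^2\sum_{m\geq1}e^{2\gamma Lkm-(m-1)n}\leq Cn^2e^{2\gamma Lk}.
\]

In case (b), let $s$ be the least eigenvalue of $(n^{-1}\sum_i\xi_{ij}\xi_{il})_{j,l\leq k}$, and let $T=\tr(Q\Gamma_n)$. Then $\hl_k\geq s\mu$ and $\hl_{k+1}\leq T$. For a unit vector $u$,
\[
\langle\Gamma u,u\rangle\leq s^{-1}\|\Gamma_n^{1/2}\Pi u\|^2+\mu
\leq2s^{-1}(\langle\Gamma_nu,u\rangle+T)+\mu .
\]
Hence $Z\leq Cn(1+T/\mu)(1+s^{-2})$. The variables $T$ and $s$ are independent, and $\EE(T/\mu)^2\leq Cn^2$.

It remains to bound $\EE s^{-4}$. We have $s^{-1}\leq n\sum_{j\leq k}\delta_j^{-2}$, where $\delta_j$ is the distance from the column $(\xi_{ij})_{i\leq n}$ to the span of the other $k-1$ columns. Condition on those columns and choose nine orthonormal vectors orthogonal to them. By the Cauchy--Binet formula, the $9\times n$ matrix they form has a $9\times9$ minor of modulus at least $n^{-9/2}$. Conditioning also on the coordinates outside this minor gives $\PP(\delta_j\leq x)\leq Cn^{9/2}x^9$. Thus $\EE\delta_j^{-8}$ and $\EE s^{-4}$ are bounded by powers of $n$.
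\end{pf}

From here to the end of the proof of Theorem \ref{T2}, we assume $N\leq cn$ and rescale $X$ so that $\mu=1$. Put
\[
\Lambda=\Gamma(\Gamma+I)^{-1},\qquad\bL=I-\Lambda,\qquad
E=(\Gamma+I)^{-1/2}(\Gamma_n-\Gamma)(\Gamma+I)^{-1/2}.
\]
Thus $\cE=\{E\geq-I/4\}$. The eigenvalues of $\Lambda$ are $a_j=\lambda_j/(1+\lambda_j)$. Those of $W=|\Lambda-I/2|$ are $w_j=a_j/(2g_j)$. The $m$-th largest of the $g_j$ is at most $d/m$. Since $a_j\leq\min(1,g_j)$, this gives $\tr\Lambda^2\leq Cd$. Note also that $\EE E_{jl}^2\leq Ka_ja_l/n$.

\begin{lemma}\label{LKF}
We have $\EE\|E\|\leq C$. If $P$ is a random operator with $0\leq P\leq I$ and $r=1+\EE\tr P$, then
\[
\EE\tr(PE^2)\leq C\frac Nn\big(r+\sqrt{rd}\big).
\]
In particular, $\EE\|E\|^2\leq Cd^{1/2}N/n$.
\end{lemma}

\begin{pf}
Lata\l a (2005) proved that a matrix $M$ with independent centered entries satisfies
\[
\EE\|M\|\leq C\Big[\max_i\Big(\sum_j\EE M_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\EE M_{ij}^2\Big)^{1/2}
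+\Big(\sum_{i,j}\EE M_{ij}^4\Big)^{1/4}\Big].
\]
Take $M_{ij}=\sqrt{a_j/n}\,\xi_{ij}$, first with finitely many columns. Then $\EE\|M\|\leq C$. Let $u,v$ be leading singular vectors of $M$, and let $M'$ be an independent copy. The Efron--Stein inequality gives
\[
\operatorname{Var}\|M\|\leq\EE\sum_{i,j}(M_{ij}-M_{ij}')^2u_i^2v_j^2
\leq\Big(\sum_{i,j}\EE(M_{ij}-M'_{ij})^4\Big)^{1/2}\leq C .
\]
By monotone convergence $\EE\|M\|^2\leq C$ for the full matrix. As $E=M^*M-\Lambda$, the first claim follows.

Now put $y_i=(\Gamma+I)^{-1/2}X_i$, $E_i=y_i\otimes y_i-\Lambda$ and $U=n^{-2}\sum_{i\neq i'}E_iE_{i'}$. From $E_i^2\leq2\|y_i\|^2y_i\otimes y_i+2\Lambda^2$ we obtain
\[
\tr(PE^2)\leq\frac{2N}n\tr(P(\Lambda+E))+\frac2{n^2}\sum_i\big|\|y_i\|^2-N\big|\,\|y_i\|^2
+\frac2n\tr P+(\tr P)^{1/2}\|U\|_2 .
\]
By (\ref{quad}), the second term has mean at most $C\sqrt d\,N/n$, and $\EE E_1^2\leq CN\Lambda$. Hence
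\[
\EE\|U\|_2^2\leq2n^{-2}\tr\big((\EE E_1^2)^2\big)\leq CN^2d/n^2 .
\]
Finally, $(2N/n)\tr(PE)\leq\frac12\tr(PE^2)+2(N/n)^2\tr P$. Rearranging and taking expectations proves the second claim. For the last one, let $P$ project on a leading eigenvector of $E^2$.
\end{pf}

We shall combine this lemma with the following consequence of the singular value decomposition. If $Z$ has finite rank and $|f(x)|\leq Cx^2$ on the spectrum of $E$, then
\begin{equation}\label{svd}
|\tr(f(E)Z)|\leq C\tr\big(E^2(|Z|+|Z^*|)\big).
\end{equation}

\subsection{Proofs of the main results}

We treat the variance first, then the bias, then large values of $k$.

\begin{pf}[Proof of Theorem \ref{T1}, bound on $B_n$]
We may assume $d<\infty$. By Lemma \ref{Lbad} it suffices to work on $\cE$.

\emph{Step 1: reduction to bounded operators.} Let $J=(I+E)^{-1/2}$ and $U=(\Gamma+I)^{-1/2}J$. Then $UU^*=(\Gamma_n+I)^{-1}$ and $U^*U=J\bL J$. Through the polar decomposition of $U$, the operator $\Lambda'=I-J\bL J$ is unitarily equivalent to $\Gamma_n(\Gamma_n+I)^{-1}$. Let $\Pi'$ be the projector corresponding to $\widehat\Pi$ under this equivalence.

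Let $\Lambda^\dag$ and $\Lambda'^\dag$ invert $\Lambda$ and $\Lambda'$ on the ranges of $\Pi$ and $\Pi'$, and vanish on their complements. Their norms are at most $3$, and $\Gamma_n^\dag=U\Lambda'^\dag U^*$. Put
\[
F=\Lambda'-\Lambda,\qquad D=\Pi'-\Pi,\qquad\Phi=\Lambda'^\dag-\Lambda^\dag .
\]
Since $\tr(\Gamma_n\Gamma_n^\dag)=k$ and $JEJ=E-E^2J^2$,
\begin{equation}\label{vardec}
\tr(\Gamma\Gamma_n^\dag)-k=-\tr(E\Lambda^\dag)-\tr(E\Phi)+\tr(E^2J^2\Lambda'^\dag).
\end{equation}
The first term is centered with variance at most $Kk/n$, so its expectation over $\cE$ is $O(e^{-cn})$.

Write $R=I-J=E/2+f(E)$. Then $|f(x)|\leq C\min(|x|,x^2)$ for $x\geq-1/4$, and $R^2\leq C\min(I,E^2)$. We have $F=R\bL+J\bL R=F_1+F_2$, where
\[
F_1=\tfrac12(E\bL+\bL E),\qquad F_2=f(E)\bL+\bL f(E)-R\bL R .
\]
The first expression for $F$ shows that, for every $Z$,
\begin{equation}\label{FZ}
\|FZ\|_2\leq C(\|EZ\|_2+\|E\bL Z\|_2).
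\end{equation}

\emph{Step 2: a weighted norm.} Set
\[
|Z|_w^2=\sum_{j,l}(w_j+w_l)Z_{jl}^2=\|W^{1/2}Z\|_2^2+\|ZW^{1/2}\|_2^2 .
\]
For $0<\eta\leq1/4$, let $P_\eta$ project on the $e_j$ with $w_j<\eta$. These indices have $a_j>1/4$ and $w_j\geq1/(8g_j)$, so there are at most $\min(8\eta d,4N)$ of them. Define $\fe_\eta^2=\sum_{w_j,w_l<\eta}E_{jl}^2/(w_j+w_l)$. Then
\begin{equation}\label{eeta}
\EE\fe_\eta^2\leq\frac Cn\Big(\sum_{w_j<\eta}w_j^{-1/2}\Big)^2\leq\frac{Cd\min(\eta d,N)}n .
\end{equation}
Let $\ff$ be the supremum of $\|EP\|_2$ over orthogonal projectors $P$ of rank at most $2k$, and put $\fe=\fe_{1/4}+4\ff$. Lemma \ref{LKF} and (\ref{eeta}) give $\EE\fe^2\leq CdN/n$.

Any $Z$ of rank at most $2k$ splits as
\begin{equation}\label{split}
Z=P_\eta ZP_\eta+(I-P_\eta)Z+P_\eta Z(I-P_\eta).
\end{equation}
The last two pieces have rank at most $2k$ and Hilbert--Schmidt norm at most $\eta^{-1/2}|Z|_w$. With $\eta=1/4$, Cauchy--Schwarz applied to each piece gives
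\begin{equation}\label{dual}
|\tr(EZ)|\leq\fe\,|Z|_w .
\end{equation}

\emph{Step 3: the variational inequality.} We have $\Pi D\Pi=-\Pi D^2\Pi$, $QDQ=QD^2Q$ and $\tr D=0$. Therefore $-\tr(\Lambda D)=\tr(WD^2)=|D|_w^2/2$. Since $\Pi'$ is a leading spectral projector of $\Lambda'$, we also have $\tr(\Lambda'D)\geq0$. Using (\ref{dual}) for $F_1$, and (\ref{svd}) together with $0\leq R\bL R\leq CE^2$ for $F_2$, we find
\[
\tfrac12|D|_w^2\leq\tr(FD)\leq\fe|D|_w+C\ff^2 .
\]
Thus $|D|_w\leq C\fe$. Computing $\Pi\Phi$ and $Q\Phi$ separately gives
\begin{equation}\label{Phi}
\Phi=\Lambda^\dag D+QD\Lambda'^\dag-\Lambda^\dag F\Lambda'^\dag .
\end{equation}
By (\ref{FZ}), $\|\Pi F\|_2\leq C\ff$, and so $|\Phi|_w=\sqrt2\|W^{1/2}\Phi\|_2\leq C\fe$. By (\ref{dual}) and (\ref{svd}), the last two terms of (\ref{vardec}) are at most $C\fe^2$ in modulus. Taking expectations finishes the proof.
\end{pf}

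For the bias we need a resolvent estimate. Put $\Theta=d^2+d^{1/2}N$, and suppose that $\Theta\leq cn$ with $c$ small. The empirical eigenvalues near $1$ are shifted, and we account for this by the factor
\[
\theta=1-\frac1n\sum_j\frac{\lambda_j}{\lambda_j-1},\qquad q_*=\theta^{-1}-1 .
\]
Call $j$ \emph{far} if $w_j\geq1/4$, and \emph{near} otherwise. Far indices satisfy $g_j\leq2a_j$ and $|\lambda_j-1|\geq1/2$. There are at most $2d$ near indices, and they satisfy $\lambda_j>1/3$. So $\sum_jg_j\leq C\Theta$, and we may assume $|\theta-1|\leq1/10$.

For $|t|\leq\pi$ and $\zeta=e^{it}$, set
\[
G(t)=(\Gamma_n-\theta\zeta)^{-1},\qquad G_0(t)=\theta^{-1}(\Gamma-\zeta)^{-1},\qquad
T_0=\Gamma^{1/2}G_0(t)\Gamma^{1/2}.
\]
For $y\geq0$ we have
\begin{equation}\label{circle}
|y-\zeta|\geq\max\{|y-1|,\ (y+1)|t|/\pi\}.
\end{equation}
It follows that $\|T_0\|_2^2\leq C\sum_m\min(d/m,1/|t|)^2\leq Cd^2/(1+d|t|)$. Moreover,
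\[
|\tr T_0-nq_*|\leq C\sum_j\frac{g_j|t|}{|\lambda_j-\zeta|}
\leq C\sum_{j\text{ near}}g_j(|t|g_j)^{1/4}+CN|t|\leq Cd(d|t|)^{1/4}+CN|t| .
\]
For a suitable constant $C_1$, define the following functions of $t$:
\[
\tau=C_1d(1+d|t|)^{-1/2},\qquad\delta=C_1\big(d(1+d|t|)^{1/4}+N|t|\big),\qquad p=\tau\delta/n .
\]
Then $\|T_0\|_2\leq\tau\leq\delta\leq C\Theta$ and $|\tr T_0-nq_*|\leq\delta$. Also
\begin{equation}\label{pt}
\frac cn\leq p(t)\leq\frac Cn\Big(d^2(1+d|t|)^{-1/4}+N(d|t|)^{1/2}\Big)\leq\frac{C\Theta}n .
\end{equation}

\begin{lemma}\label{Lres}
For each $t$ there are an event $\Omega_t$ with $\PP(\Omega_t^c)\leq Cp(t)$ and a random operator $\widetilde G$ with the following properties. On $\Omega_t$ the resolvent $G(t)$ exists and equals $\widetilde G$. For every $\beta\in H$, with $v_0=\Gamma^{1/2}G_0(t)\beta$,
\[
\EE\|\Gamma^{1/2}\widetilde G\beta-v_0\|^2\leq Cp\|v_0\|^2,\qquad
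\|\EE\,\Gamma^{1/2}\widetilde G\beta-v_0\|\leq Cp\|v_0\| .
\]
On $\Omega_0$ we have in addition $\hl_k>\theta>\hl_{k+1}$ and $\|\Gamma^{1/2}G(0)\|\leq C\Theta^{1/2}$.
\end{lemma}

\begin{pf}
We pass from $\theta\Gamma$ to $\Gamma_n$ in $n$ steps. Each step removes $\theta\Gamma/n$ and adds one observation. Given $G_m$, put $T_m=\Gamma^{1/2}G_m\Gamma^{1/2}$ and $X=X_{m+1}=\Gamma^{1/2}\xi$, and define
\[
G'=(G_m^{-1}-\theta\Gamma/n)^{-1},\qquad q=X^\top G'X/n,\qquad
G_{m+1}=G'-\frac\chi nG'XX^\top G' .
\]
Here $\chi=1/(1+q)$ if $|q|\leq1/2$, and $\chi=\theta$ otherwise. We freeze the sequence after a step with $|q|>1/2$, or as soon as
\begin{equation}\label{stop}
\|T_m-T_0\|_2+|\tr(T_m-T_0)|>\tau .
\end{equation}
Let $\widetilde G=G_n$, and let $\Omega_t$ be the event that neither rule is ever triggered. On $\Omega_t$, the Sherman--Morrison formula gives $\widetilde G=G(t)$.

Before freezing, $\|T_m\|_2\leq2\tau$ and $\tau/n$ is small. So $G'$ exists, and
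\[
T'=\Gamma^{1/2}G'\Gamma^{1/2}=(I-\theta T_m/n)^{-1}T_m
\]
satisfies $\|T'\|_2\leq3\tau$ and $|\tr T'-nq_*|\leq3\delta$. In particular $|\tr T'|\leq n/4$. Let $\EE_m$ and $\PP_m$ denote conditioning on $X_1,\dots,X_m$. Since $|\chi-\theta|\leq C|q-q_*|$, (\ref{quad}) yields
\begin{equation}\label{chi}
\PP_m(|q|>1/2)\leq C\tau^2/n^2,\qquad\EE_m|\chi-\theta|^2\leq C\delta^2/n^2 .
\end{equation}

The vector $v_m=\Gamma^{1/2}G_m\beta$ has increment
\[
v_{m+1}-v_m=\frac1nT'(\theta v_m-\chi\xi\xi^\top v_m)-\frac{\theta\chi}{n^2}T'\xi\xi^\top T'v_m .
\]
The first term would be centered if $\chi$ were equal to $\theta$. So (\ref{quad}), (\ref{chi}) and Cauchy--Schwarz give
\[
\EE_m\|v_{m+1}-v_m\|^2\leq\frac{Cp}n\|v_m\|^2,\qquad
\|\EE_m(v_{m+1}-v_m)\|\leq\frac{Cp}n\|v_m\| .
\]
These bounds hold trivially after freezing. They imply $\EE\|v_m\|^2\leq(1+Cp/n)^m\|v_0\|^2\leq C\|v_0\|^2$. Splitting $v_n-v_0$ into its martingale part and its drift now proves the two stated bounds.

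Taking $\beta=\Gamma^{1/2}e_j$ and summing over $j$ gives $\EE\|T_n-T_0\|_2^2\leq Cp\tau^2$. Before freezing,
\[
\tr(T_{m+1}-T_m)=\frac1n\big(\theta\tr T'^2-\chi\,\xi^\top T'^2\xi\big)+O(\tau^3/n^2).
\]
This increment has conditional second moment at most $Cp\tau^2/n$, and conditional mean at most $Cp\tau/n$ in modulus. Hence $\EE|\tr(T_n-T_0)|^2\leq Cp\tau^2$. If (\ref{stop}) ever holds, it still holds at time $n$. Markov's inequality and (\ref{chi}) therefore give $\PP(\Omega_t^c)\leq Cp$.

Finally let $t=0$. On $\Omega_0$, for $0\leq x\leq1$, the operator $I-x\theta T_m/n$ is invertible and $1+xq\neq0$. So no eigenvalue meets $\theta$ along the piecewise linear path from $\theta\Gamma$ to $\Gamma_n$ defined by the steps. The number of eigenvalues above $\theta$ thus stays equal to $k$.

Splitting into near and far indices gives $\|\Gamma^{1/2}G_0(0)\|_2^2\leq C(d^2+N)\leq C\Theta$. Summing the first stated bound over $\beta=e_j$ shows that $\|\Gamma^{1/2}\widetilde G\|_2\leq2\|\Gamma^{1/2}G_0(0)\|_2$ outside an event of probability $Cp(0)$. We remove that event from $\Omega_0$.
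\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}, bound on $A_n$]
We have $\|S\hQ\Gamma^{1/2}\|_2^2=\sum_j\|\Gamma^{1/2}\hQ S^*e_j\|^2$. So it suffices to show, for every unit vector $\beta$, that
\begin{equation}\label{goal}
\big|\EE\|\Gamma^{1/2}\hQ\beta\|^2-\|\Gamma^{1/2}Q\beta\|^2\big|\leq C\min(1,\Theta/n).
\end{equation}
Since $\Gamma_n+I\leq(1+\|E\|)(\Gamma+I)$, (\ref{onE}) gives
\begin{equation}\label{crude}
\|\hQ\Gamma\hQ\|\leq3(1+\|E\|)\quad\text{on }\cE .
\end{equation}
By Lemmas \ref{Lbad} and \ref{LKF}, $\EE\|\hQ\Gamma\hQ\|\leq C$. This proves (\ref{goal}) unless $\Theta\leq cn$, which we now assume.

Let $\mathcal F_t=\cE$ for $|t|>\Theta^{-1/2}$, and $\mathcal F_t=\cE\cap\Omega_0$ otherwise. Define
\[
\widetilde Q=-\frac1{2\pi}\int_{-\pi}^\pi\theta\zeta\,G(t)\one_{\mathcal F_t}\,dt .
\]
By Cauchy's formula, $\widetilde Q=\hQ$ on $\cE\cap\Omega_0$. The same integral with $G_0(t)$ in place of $G(t)\one_{\mathcal F_t}$ equals $Q$.

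Put $\rho(t)=\min(\Theta^{1/2},1/|t|)$. On $\cE$ we have $\Gamma\leq\frac43(\Gamma_n+I)$, so (\ref{circle}) gives $\|\Gamma^{1/2}G(t)\|\leq C/|t|$. On $\Omega_0$, (\ref{circle}) gives $\|\Gamma^{1/2}G(t)\|\leq\|\Gamma^{1/2}G(0)\|$. Hence $v=\Gamma^{1/2}G(t)\beta\one_{\mathcal F_t}$ satisfies $\|v\|\leq C\rho$. Likewise $\|v_0\|\leq C\rho$.

The vector $v$ equals $\Gamma^{1/2}\widetilde G\beta$ on $\mathcal F_t\cap\Omega_t$. The complement of this event has probability at most $Cp(t)$, because $p(t)\geq c/n$, and $p(0)\leq2p(t)$ for $|t|\leq\Theta^{-1/2}$. Lemma \ref{Lres} and Cauchy--Schwarz then give
\[
\EE\|v-v_0\|^2\leq C\rho^2p,\qquad\|\EE v-v_0\|\leq C\rho p .
\]
By (\ref{pt}), $\int\rho\sqrt p\,dt\leq C\sqrt{\Theta/n}$, and consequently $\int\rho p\,dt\leq C\Theta/n$. Minkowski's inequality yields
\[
\EE\|\Gamma^{1/2}(\widetilde Q-Q)\beta\|^2+\|\EE\,\Gamma^{1/2}(\widetilde Q-Q)\beta\|\leq C\Theta/n .
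\]
As $\|\Gamma^{1/2}Q\|\leq1$, this proves (\ref{goal}) with $\widetilde Q$ in place of $\hQ$.

It remains to compare the two operators outside $\cE\cap\Omega_0$. On $\cE^c$ we have $\widetilde Q=0$, and Lemma \ref{Lbad} applies. On $\cE\setminus\Omega_0$ we have $\widetilde Q=\psi(\Gamma_n/\theta)$, where
\[
\psi(y)=\frac1{2\pi}\int_{\Theta^{-1/2}<|t|\leq\pi}\frac{dt}{1-ye^{-it}}
=\frac1{4\pi}\int_{\Theta^{-1/2}<|t|\leq\pi}\Big(1+\frac{1-y^2}{|1-ye^{it}|^2}\Big)dt .
\]
The Poisson integral gives $|\psi|\leq1$, and $|\psi(y)|\leq1/(y-1)$ for $y>1$. So $\|\Gamma^{1/2}\widetilde Q\|\leq C$ there. By (\ref{crude}) and Lemma \ref{LKF}, this event contributes at most $C(\PP(\Omega_0^c)+\EE\|E\|^2)\leq C\Theta/n$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T2}]
We return to (\ref{vardec}), with all expectations restricted to $\cE$. Call an operator $Z$ \emph{small} if $\EE\|Z\|_2^2=o(k^2/n)$. Call a scalar \emph{negligible} if its mean modulus is $o(k^2/n)$. Both $\EE\|E\|_2^2$ and $\EE\fe^2$ are $O(k^2/n)$, and $\EE\fe_\eta^2\leq C\eta k^2/n$.

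Lemma \ref{LKF} and (\ref{svd}) give the following rule. If $Z$ has rank at most $2k$, $\|Z\|\leq C$ and $\EE\|Z\|_2^2=o(k)$, then $EZ$ is small and $\tr(E^2Z)$ is negligible.

For each $\eta$ we have $\|D\|_2^2+\|\Phi\|_2^2\leq C(\eta d+\fe^2/\eta)$. So the rule applies to $D$, to $\Phi$, and to their products with uniformly bounded operators. By (\ref{FZ}), $FD$ and $F\Phi$ are small. The operator $F_2$ is small too. Indeed $\|F_2\|_2^2\leq C\tr(PE^2)$ with $P=\min(I,E^2)$, and $\EE\tr P=O(k^2/n)=o(k)$.

The rule also applies to $J^2\Lambda'^\dag-\Lambda^\dag=\Phi-EJ^2\Lambda'^\dag$. So the last term of (\ref{vardec}) is $\tr(E^2\Lambda^\dag)$ up to a negligible error. For the middle term, rewrite (\ref{Phi}) as
\[
\Phi=-\Lambda^\dag F\Lambda'^\dag+(QD\Phi-\Lambda^\dag D^2\Pi)+(\Lambda^\dag DQ+QD\Lambda^\dag).
\]
The first group equals $-\Lambda^\dag F_1\Lambda^\dag$ up to a small operator.

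The second group consists of two products $Z_1Z_2$. In each, $Z_1$ and $Z_2^*$ are obtained by multiplying $D$ or $\Phi$ on the left by a bounded diagonal operator. By (\ref{split}),
\[
|\tr(EZ_1Z_2)|\leq C\fe_\eta\fe+C\eta^{-1/2}\fe\,(\|EZ_2^*\|_2+\|EP_\eta Z_1\|_2).
\]
The mean of the right side is at most $(C\sqrt\eta+o(1))k^2/n$. Since $\eta$ is arbitrary, this group is negligible.

The third group contributes $2\sum_{j\leq k<l}E_{jl}D_{jl}/a_j$ to $\tr(E\Phi)$. Because $\Lambda'$ and $\Pi'$ commute,
\[
(a_j-a_l)D_{jl}=(F_1)_{jl}+(F_2+DF-FD)_{jl},\qquad j\leq k<l .
\]
Here $a_j-a_l=w_j+w_l$. For pairs with $\max(w_j,w_l)\geq\eta$, replacing $D_{jl}$ by $(F_1)_{jl}/(a_j-a_l)$ therefore has negligible cost. For the other pairs the cost is at most $C(\fe_\eta\fe+\fe_\eta^2)$. Letting $\eta\to0$, we may make the replacement for all pairs.

Now insert $(F_1)_{jl}=(1-(a_j+a_l)/2)E_{jl}$ and collect terms. Up to a negligible error, the last two terms of (\ref{vardec}) add up to
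\[
\sum_{j,l\leq k}\frac{E_{jl}^2}{a_ja_l}-2\sum_{j\leq k<l}\frac{(1-a_j)E_{jl}^2}{a_j(a_j-a_l)} .
\]
The terms with $j=l$ have total mean $O(k/n)$. For $j\neq l$, independence gives $\EE E_{jl}^2=a_ja_l/n$ and $\EE E_{jl}^4\leq C(a_ja_l/n)^2$ without restriction to $\cE$. Hence $\EE(E_{jl}^2\one_\cE)=(1+O(e^{-cn}))a_ja_l/n$. Finally,
\[
\frac{(1-a_j)a_l}{a_j-a_l}=\frac{\lambda_l}{\lambda_j-\lambda_l},
\]
and the sum of these numbers over $j\leq k<l$ is $O(dN)=O(k^2)$, by the estimate used in (\ref{eeta}). Lemma \ref{Lbad} completes the proof.
\end{pf}

For Theorem \ref{T3} we use the independence of the columns $z_j=(\xi_{ij})_{i\leq n}/\sqrt n$. The Gram matrix $\cK=\sum_j\lambda_jz_jz_j^\top$ has eigenvalues $\hl_1,\dots,\hl_n$. For $s>0$ let
\[
m_n=n^{-1}\tr(\cK+s)^{-1},\qquad m_{n,j}=z_j^\top(\cK-\lambda_jz_jz_j^\top+s)^{-1}z_j .
\]
Interlacing and (\ref{quad}) give $\EE(m_{n,j}-m_n)^2\leq C/(ns^2)$. The Sherman--Morrison formula gives
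\begin{equation}\label{MP}
s\langle(\Gamma_n+s)^{-1}e_j,e_j\rangle=\frac1{1+\lambda_jm_{n,j}},\qquad
1-sm_n=\frac1n\sum_j\frac{\lambda_jm_{n,j}}{1+\lambda_jm_{n,j}} .
\end{equation}

We use Karamata's theorem and Potter's bounds (Bingham, Goldie and Teugels, 1987). They give $r_j\sim j\lambda_j/(\alpha-1)$ if $\alpha>1$. If $\alpha=1$, then $r_j$ is slowly varying and $j\lambda_j=o(r_j)$. Constants may now depend on the spectrum.

The variable $\tr(\Gamma\Gamma_n^\dag)$ does not change when $X$ is rescaled. We shall rescale by a factor depending on $n$ so that $r_n/n$ has a positive finite limit. Then $r_0\leq n^C$, and $r_{mLn}/n\geq cm^{-\alpha}$ for all $m\geq1$ and large $n$. Lemma \ref{Lsmall} gives
\begin{equation}\label{neg}
\PP(\hl_n<c)\leq e^{-n},\qquad\EE\hl_n^{-4}\leq C .
\end{equation}

\begin{pf}[Proof of Theorem \ref{T3}(i)]
For $k\leq c'n$, the bound on $A_n$ is (\ref{clean}). For larger $k$, note that $\|\hQ\Gamma\hQ\|$ is non-increasing in $k$. By the line after (\ref{crude}), its mean is at most $C\lambda_{\lfloor c'n\rfloor}\leq C\lambda_k$. It remains to show that
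\[
n^{-1}\EE\tr(\Gamma\Gamma_n^\dag)=V_\alpha(k/n)+o(k^2/n^2).
\]
Passing to subsequences, we may assume $k/n\to\kappa\in[0,1]$.

\emph{Step 1: the case $\kappa=0$.} By (\ref{mono}), the summands in Theorem \ref{T2} are at most $Ck/(l-j)$. For $M\geq2$, those with $l>Mk$ add up to at most $2kr_{\lfloor Mk\rfloor}/\lambda_k$, which is asymptotic to $2M^{1-\alpha}k^2/(\alpha-1)$. Dominated convergence therefore gives
\begin{align*}
\frac2{k^2}\sum_{j\leq k<l}\frac{\lambda_l}{\lambda_j-\lambda_l}
&\to\int_0^1\!\!\int_1^\infty\frac{2\,dy\,dx}{(y/x)^\alpha-1}
=\int_1^\infty\frac{1-w^{-2}}{w^\alpha-1}\,dw\\
&=\sum_{m\geq1}\frac2{\alpha^2m^2-1}=1-\frac\pi\alpha\cot\frac\pi\alpha .
\end{align*}
The claim follows from Theorem \ref{T2} and from (\ref{Vprime}), which is checked in Step 3.

\emph{Step 2: Stieltjes transforms.} Let $\kappa>0$. Rescale so that $\lambda_n=(\int_0^\infty(1+x^\alpha)^{-1}dx)^{-\alpha}$. Then
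\[
\frac1n\sum_j\frac{\lambda_jm}{1+\lambda_jm}\to m^{1/\alpha}\quad\text{locally uniformly in }m\geq0 .
\]
In particular $N(s_1)\leq c_0n$ for some fixed $s_1$ and all large $n$.

In the second identity of (\ref{MP}), the indices $j\leq\eta n$ contribute at most $\eta$. For the others we may replace $m_{n,j}$ by $m_n$, because $\sum_{j>\eta n}\lambda_j=O(n)$. Thus $1-sm_n-m_n^{1/\alpha}\to0$ in probability. By monotonicity, $m_n$ converges in probability to the unique positive root $m$ of $1-sm=m^{1/\alpha}$. Write $u=m^{1/\alpha}$.

The first identity of (\ref{MP}) gives in the same way
\[
\frac1n\tr\big(\Gamma(\Gamma_n+s)^{-1}\big)=\frac1{ns}\sum_j\frac{\lambda_j}{1+\lambda_jm_{n,j}}
\to\frac u{sm}=\frac u{1-u}.
\]
Here the indices $j\leq\eta n$ contribute at most $\frac43(1+s_1/s)\eta$ on $\cE(s_1)$, and for the others we use $\sum_{j>\eta n}\lambda_j^2=O(n)$.

These two quantities are the Stieltjes transforms at $z=-s$ of
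\[
\nu_n=\frac1n\sum_{i\leq n}\delta_{\hl_i},\qquad
\omega_n=\frac1n\sum_{i\geq1}\langle\Gamma\widehat e_i,\widehat e_i\rangle\delta_{\hl_i},
\]
where $(\widehat e_i)$ is a complete eigenbasis. Along a further subsequence, the convergences hold almost surely for all rational $s$. As $s\to\infty$ we have $sm\to1$ and $u\to0$, so no mass escapes to infinity. Hence $\nu_n\to\nu$ and $(1+x)^{-1}\omega_n(dx)\to(1+x)^{-1}\omega(dx)$ weakly. The limit $\nu$ is a probability measure, and $\nu$ and $\omega$ have Stieltjes transforms $m$ and $u/(1-u)$.

\emph{Step 3: inversion.} By analytic continuation, for $\operatorname{Im}z>0$,
\[
u-1=zu^\alpha,\qquad0<\arg u<\pi/\alpha,\qquad m=(u-1)/z .
\]
Near any point $x>0$, this equation keeps $u$ bounded and away from $0$ and $1$. A limit point of $u$ as $z\to x$ cannot have argument $\pi/\alpha$, since $u=1+xu^\alpha$ would then be real. If the limit point is real, then
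\[
x\leq x_-:=\max_{u>0}(u-1)u^{-\alpha}=(\alpha-1)^{\alpha-1}\alpha^{-\alpha}.
\]
Otherwise it has an argument $\varphi\in(0,\pi/\alpha)$, and $\arg(u-1)=\alpha\varphi$. The law of sines in the triangle with vertices $0,1,u$ gives
\[
|u|=\frac{\sin(\alpha\varphi)}{\sin((\alpha-1)\varphi)},\qquad
|u-1|=\frac{\sin\varphi}{\sin((\alpha-1)\varphi)},\qquad
x=x(\varphi):=\frac{|u-1|}{|u|^\alpha}.
\]
With $a=\cot\varphi$ and $b=\cot((\alpha-1)\varphi)$, we have $a+b>0$ and
\[
\frac{d}{d\varphi}\log x(\varphi)=\frac{(a-(\alpha-1)b)^2+\alpha^2}{a+b}>0 .
\]
So $x(\varphi)$ increases from $x_-$ to $\infty$. By Stieltjes inversion, $\nu$ and $\omega$ put no mass on $(0,x_-]$. On $(x_-,\infty)$ their densities are $\operatorname{Im}u/(\pi x)$ and $\operatorname{Im}u/(\pi|1-u|^2)$, which are positive.

Since $dx/x=du/(u-1)-\alpha\,du/u$, we have
\[
u\frac{dx}x=d\big[(1-\alpha)u+\log(u-1)\big],\qquad
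\frac u{1-u}\frac{dx}x=d\Big[\frac1{u-1}+(\alpha-1)\log(u-1)\Big].
\]
As $x\to\infty$, $u\to0$ and $\arg(u-1)\to\pi$. Taking imaginary parts gives
\[
\nu([x(\varphi),\infty))=\kappa(\varphi),\qquad
\int_{x(\varphi)}^\infty\frac{\omega(dx)}x=V_\alpha(\kappa(\varphi)).
\]
Thus $\kappa(\varphi)$ decreases strictly from $1$ to $0$, and $V_\alpha'=|1-u|^{-2}$. For $\varphi=\pi/\alpha-h$ we get $\kappa(\varphi)=\alpha^2h/\pi+O(h^2)$ and $V_\alpha'=1+2\alpha h\cot(\pi/\alpha)+O(h^2)$. This proves (\ref{Vprime}).

\emph{Step 4: conclusion.} The variable $n^{-1}\tr(\Gamma\Gamma_n^\dag)$ lies between the integrals of $x^{-1}\omega_n(dx)$ over $(\hl_k,\infty)$ and over $[\hl_k,\infty)$. If $\kappa=\kappa(\varphi)<1$, then $\hl_k\to x(\varphi)$. If $\kappa=1$, then $c\leq\hl_k\leq x_-+o(1)$, using (\ref{neg}). In both cases the variable tends to $V_\alpha(\kappa)$ in probability.

By (\ref{onE}) it is at most $C(1+1/\hl_n)$ on $\cE(s_1)$, and it is always at most $r_0/\hl_n$. So (\ref{neg}) bounds its second moment, and the expectations converge.
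\end{pf}

\begin{pf}[Proof of Theorem \ref{T3}(ii)]
Write $h=h_n$. Since $n\lambda_n=o(r_n)$, we have $h=o(n)$. Since $\lambda_j\geq j^{-5/4}$ eventually, we also have $h\geq n^{2/3}$ for large $n$.

Rescale so that $r_n=n$. Then $\lambda_{\lfloor xh\rfloor}\to1/x$ for $x>0$, and (\ref{mono}) gives $\lambda_j\leq2h/j$ for $j\geq h$. Hence $0\leq r_h-r_n\leq2h\log(n/h)=o(n)$. In particular $N(s_1)\leq h+r_h/s_1\leq c_0n$ for some fixed $s_1$. We may assume $k/h\to\kappa\in[0,\infty]$.

If $\kappa=0$, then $\lambda_k\to\infty$ and $r_k\leq k\lambda_k\log(h/k)+r_h=o(n\lambda_k)$. Corollary \ref{C1} then gives the result. Assume from now on that $\kappa>0$.

\emph{Step 1: the position of $\hl_k$.} Take $\ell=\lfloor h(n/h)^{1/4}\rfloor$, so that $\ell/h\to\infty$, $\ell^2/n=o(h)$ and $r_\ell\sim n$. Write
\[
\cK=\sum_{j\leq\ell}\lambda_jz_jz_j^\top+\frac{r_\ell}nI+\Xi,\qquad
(z_j^\top z_l)_{j,l\leq\ell}=I+\Xi' .
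\]
Then $\EE\|\Xi\|_2^2\leq K\sum_{j>\ell}\lambda_j^2=o(h)$ and $\EE\|\Xi'\|_2^2\leq K\ell^2/n=o(h)$. For each $\eta>0$, both matrices are therefore the sum of a matrix of norm at most $\eta$ and one of rank $o_{\PP}(h)$.

The non-zero eigenvalues of $\sum_{j\leq\ell}\lambda_jz_jz_j^\top$ are those of $(\sqrt{\lambda_j\lambda_l}\,z_j^\top z_l)_{j,l\leq\ell}$. Weyl's inequalities now give $\hl_k\to1+1/\kappa$ in probability when $\kappa<\infty$. When $\kappa=\infty$, monotonicity in $k$ and (\ref{neg}) give $c\leq\hl_k\leq1+o_{\PP}(1)$ with probability tending to one.

\emph{Step 2: the variance.} In the second identity of (\ref{MP}), the indices $j\leq\ell$ contribute $o(1)$. The remaining $\lambda_j$ tend to zero uniformly, and their sum is equivalent to $n$. Hence $m_n\to1/(1+s)$ in probability.

Let $j/h\to x\in(0,\infty)$. By the first identity of (\ref{MP}), the spectral measure of $\Gamma_n$ at the vector $e_j$ tends weakly, in probability, to $(x\delta_0+\delta_{1+1/x})/(1+x)$. With Step 1 this gives, for $x\neq\kappa$,
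\[
y_j:=\lambda_j\langle\Gamma_n^\dag e_j,e_j\rangle\to(1+x)^{-2}\one_{\{x<\kappa\}}
\quad\text{in probability.}
\]
As in Step 4 above, (\ref{onE}) and (\ref{neg}) give $\EE y_j^2\leq C$. Moreover $\Gamma_n^\dag\leq\Gamma_n/\hl_n^2$, so
\[
\EE y_j\leq\lambda_j^2\,\EE\big(\|z_j\|^2\hl_n^{-2}\big)\leq C\lambda_j^2 .
\]
Dominated convergence yields
\[
\frac1h\,\EE\tr(\Gamma\Gamma_n^\dag)=\frac1h\sum_j\EE y_j\to\int_0^\kappa\frac{dx}{(1+x)^2}=\lim\frac{k}{k+h}.
\]

\emph{Step 3: the bias.} Return to the original scale and apply (\ref{onE}) with $s=s_1r_n/n$. Both $\EE\hl_{k+1}$ and $\lambda_{k+1}$ are at most $r_0/k$, and always $\|\hQ\Gamma\hQ\|\leq\lambda_1$. Hence $|A_n|\leq C\|S\|_2^2/k$. This is $o(h/n)$, because $k\geq ch$ and $h\geq n^{2/3}$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{Popt}]
(i) Here $b_k=0$ and $A_n\geq\lambda_{k+1}\EE\langle\hQ e_k,e_{k+1}\rangle^2$. For fixed $k$, first-order perturbation of the projector gives
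\[
\langle\hQ e_k,e_{k+1}\rangle=-\frac{(\Gamma_n)_{k,k+1}}{\lambda_k-\lambda_{k+1}}+O_{\PP}(1/n).
\]
The central limit theorem and Fatou's lemma yield
\[
\liminf_nnA_n\geq\frac{\lambda_k\lambda_{k+1}^2}{(\lambda_k-\lambda_{k+1})^2}\geq c_\alpha k^2\lambda_k .
\]

(ii) The event $\{(\Gamma_n)_{11}\leq2\lambda_1\}$ has probability at least $1/2$. It is independent of the event $\{\max_i\lambda_2\xi_{i2}^2\geq4n\lambda_1\}$. When both occur, $\hl_1\geq4\lambda_1$ and $\langle\widehat e_1,e_1\rangle^2\leq(\Gamma_n)_{11}/\hl_1\leq1/2$. Therefore
\[
A_n\geq\frac{\lambda_1}8\,\PP\Big(\max_{i\leq n}\xi_{i2}^2\geq4n\lambda_1/\lambda_2\Big).
\]
If $A_n=O(1/n)$, this forces $\PP(\xi_2^2\geq4n\lambda_1/\lambda_2)=O(n^{-2})$.

(iii) Put $x_m=10\sqrt{r_m/\lambda_1}$ for those $m\geq1$ for which this is at most $1$. Give the scores mass $1/4$ at $0$ and mass $2^{-m-4}$ at each of $\pm x_m$. The remaining mass is at least $5/8$. Place it symmetrically at $\pm b$, with $b\leq2$ chosen to make the variance one.

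With probability at least $32^{-mn}$, every observation has $\xi_{i1}=x_m$ and $\xi_{i2}=\dots=\xi_{im}=0$. Then $X_i=10\sqrt{r_m}\,e_1+X_i'$, with $X_i'\perp e_1$ and $\|X_i'\|\leq2\sqrt{r_m}$. It follows that
\[
100r_m\leq\hl_1\leq104r_m,\qquad
\hl_1^{1/2}\leq\sqrt{r_m}\,\big(10|\langle\widehat e_1,e_1\rangle|+2\big).
\]
So $|\langle\widehat e_1,e_1\rangle|\geq4/5$ and $\tr(\Gamma\Gamma_n^\dag)\geq\lambda_1/(200r_m)$. Consequently
\[
\EE\tr(\Gamma\Gamma_n^\dag)\geq\limsup_m\frac{\lambda_1\,32^{-mn}}{200\,r_m}=+\infty,
\]
because the failure of (a) for every $\gamma$ means that $\limsup_mm^{-1}\log(1/r_m)=+\infty$.
\end{pf}

\end{document}
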